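\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\pu}[1]{\{\!\{#1\}\!\}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The infimum of a polynomial function on an arbitrary semialgebraic set, at a cost quadratic in the B\'ezout number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a probabilistic symbolic algorithm that computes the infimum of a polynomial on a semialgebraic set, decides whether it is attained and, if it is, finds a point in every connected component of the set of minimizers. No compactness or regularity is assumed. The cost for each set of active inequalities is essentially quadratic in the B\'ezout number of a Lagrange system. This removes the hypotheses from a theorem of Jeronimo and Perrucci and lowers its cubic complexity.
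\end{abstract}

\section{Introduction}

The exact minimization of a polynomial under polynomial constraints is a basic task in computational real algebraic geometry. For $m$ constraints of degree $d$ in $n$ variables it can be carried out with $m^{2n+1}d^{O(n)}$ operations \cite[Section 14.2]{BPR}. Algorithms with a small explicit exponent have required hypotheses on the input.

Jeronimo and Perrucci \cite{JP} allow arbitrary closed constraints, but assume that the minimum is attained and that the set of minimizers has a compact connected component. Their cost is cubic in a B\'ezout number. Greuet and Safey El Din \cite{GS} compute infima that need not be attained, at a cost essentially cubic in $(md)^n$, when the constraints are equations generating a radical ideal whose variety is equidimensional and has finitely many singular points. The algorithms in \cite{BGHS} are cubic in an intrinsic degree and also need regularity. Safey El Din and Schost \cite{SS} reach a quadratic cost for computing the critical points of generic problems with equality constraints. Bounds for unattained infima under nondegeneracy conditions are given in \cite{ET}. Here we obtain a quadratic cost for every input.

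Let $\K\subset\R$ be an effective field and let $f_1,\dots,f_m,g\in\K[x_1,\dots,x_n]$ have degree at most $d$, where $d\ge2$. Put
$$E=\{x\in\R^n\mid f_1(x)=\dots=f_l(x)=0,\ f_{l+1}(x)\ge0,\dots,f_m(x)\ge0\},$$
$$g_{\inf}=\inf_E g,\qquad E^{\min}=\{x\in E\mid g(x)=g_{\inf}\}.$$
We write $O^*(T)$ for $T\,(n\log(d+m))^{O(1)}$. Real roots of univariate polynomials are specified by \emph{sign encodings}, a short variant of Thom encodings defined in Section \ref{sec:enc}. Our main result is the following.

\begin{theorem}\label{main}
Given $f_1,\dots,f_m,g$ by a straight-line program of length $L$, Algorithm \emph{\texttt{FindingInfimum}} does the following, with error probability at most $1/4$.
\begin{enumerate}
\item It decides whether $E$ is empty and whether $g$ is bounded below on $E$.
\item If $g_{\inf}$ is finite, it computes $g_{\inf}$ as a sign-encoded root of a polynomial over $\K$, and decides whether it is attained.
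\item If $g_{\inf}$ is attained, it computes geometric resolutions and sign-encoded roots describing a finite subset of $E^{\min}$ that meets every connected component of $E^{\min}$.
\end{enumerate}
Its complexity is $O^*\big((L+m)D^2\,\Upsilon_0\big)$, where
$$D=\max_{0\le s\le\min\{n,m\}}\binom ns d^s(d-1)^{n-s},\qquad \Upsilon_0=\sum_{0\le s\le n}\binom{m-l}{s}.$$
\end{theorem}

In this notation the bound in \cite[Theorem 1]{JP} is $O^*((L+m+D)D^2\Upsilon)$, where $d$ must be even and $\Upsilon=\sum_{s_1+s_2\le n}\binom l{s_1}\binom{m-l}{s_2}2^{s_1}\ge\Upsilon_0$. So the hypotheses on $E^{\min}$ and on the parity of $d$ disappear, together with the term $D^3$, and equations no longer contribute to the combinatorial factor. For a real algebraic set, however singular, we have $\Upsilon_0=1$ and $D\le(2d-1)^n$.

For fixed $n$, the growth $m^n$ of $\Upsilon_0$ is forced by the output. Indeed, the inequalities $(x_j-i)(x_j-i-1)\ge0$, for $j\le n$ and $1\le i\le m/n$, define a set with more than $(m/n)^n$ components, and one may take $g=0$.

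The method does not need the feasible set to be basic or closed.

\begin{theorem}\label{general}
Let $E\subset\R^n$ be defined by any quantifier-free formula, of size $|\Phi|$, in the signs of $f_1,\dots,f_m$. The tasks in Theorem \ref{main} can be performed within complexity
$$O^*\Big((L+m+|\Phi|)\,(2d-1)^{2n}\sum_{0\le s\le n+1}\tbinom{4m+1}{s}\Big).$$
The minimizers are given as projections of points of $\R^{n+2}$.
\end{theorem}

As in \cite{JP}, we count operations and comparisons in $\K$, and we make no claim about bit complexity. We have not optimized the power of $n$ hidden in $O^*$ (note that $n\le\log_2D$ if $d\ge3$), and we do not prove that the exponent $2$ is optimal. If full Thom encodings are wanted, they cost $O^*(D^3\Upsilon_0)$ further operations, which is within the bound above for \cite{JP}.

Noncompact problems are usually handled with nested infinitesimals, which raise the exponent. We use a single deformation parameter. Starting from the classical quadratic penalty and Tikhonov regularization, we tie the two parameters of these methods by an equation of low degree. One such equation comes from a Gaussian weight and yields the minimizers. A second one yields the infimum; it is inspired by the theory of asymptotic critical values (see \cite{JK}). A third one tells us how small a regularization parameter has to be. The homotopy techniques are adapted from \cite{GLS,JPS,JP,SS}. Finally, we show how to compare real algebraic numbers at quadratic cost, independently of their separation. This uses Ostrowski's root estimates \cite{Ost} and the familiar idea of locating a cluster of roots with a derivative (see \cite{Ren}).

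Section \ref{sec:not} fixes notation. Section \ref{sec:def} introduces the deformation and proves its geometric properties. Section \ref{sec:res} shows how to compute its limits. Section \ref{sec:alg} contains the algorithms and the proofs of both theorems.

\section{Notation and preliminaries}\label{sec:not}

For an algebraically closed field $K$ of characteristic $0$, let $K\pu\tau$ be the field of Puiseux series. A series is \emph{bounded} if its order is nonnegative, and its \emph{limit} is then its constant term. Factoring into linear factors gives the following fact.

\medskip
\noindent(L) \emph{If $P\in K[\tau,V]$ and $P(0,V)\ne0$, the roots of $P(0,V)$ are the limits of the bounded roots of $P$ in $K\pu\tau$.}
\medskip

A solution of a square system is \emph{nonsingular} if the Jacobian determinant does not vanish at it.

\subsection{Algorithms and complexity}

Arithmetic operations and comparisons in $\K$, and random draws of integers, have unit cost. The notation $\tilde O$ omits logarithmic factors. Products, divisions, gcds, resultants and rational reconstruction in degree $\Delta$ cost $\tilde O(\Delta)$ \cite{vzG}. The gradient of a polynomial given by a straight-line program (slp) has an slp of proportional length \cite{BS}.

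A \emph{generic} parameter is an integer drawn from $\{1,\dots,N\}$. Each genericity condition below excludes a hypersurface in the space of the parameters being drawn. These hypersurfaces come from projections of varieties given by $O(n)$ equations of degree $O(nd)$ in $O(n)$ variables, or from nonvanishing and distinctness conditions at $d^{O(n)}$ points. By B\'ezout's inequality, their total degree is $(nd(m+2))^{O(n)}$. Hence, by the Schwartz--Zippel lemma, for a suitable $N$ of this size all conditions hold with probability at least $7/8$.

\subsection{Geometric resolutions}

A \emph{geometric resolution} of a finite set in $\C^n$ is a tuple $(p,v_1,\dots,v_n)$ in $\K[u]$, with $p$ squarefree, such that $\xi\mapsto(v_1(\xi),\dots,v_n(\xi))$ is a bijection from the roots of $p$ to the set, whose inverse is a linear form over $\K$. Real roots correspond to real points.

If $\deg p\le\Delta$, then $\tilde O(\Delta^2)$ operations suffice to compose two polynomials modulo $p$ or, by means of traces of powers, to compute a characteristic polynomial in $\K[u]/(p)$. The same cost per coordinate suffices to change the primitive element.

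\subsection{Sign encoding of real algebraic numbers}\label{sec:enc}

Let $p\in\K[u]$ be squarefree of degree at most $\Delta$. A \emph{Tarski query}, that is, the sum of the signs of a polynomial of degree less than $\Delta$ at the real roots of $p$, costs $\tilde O(\Delta)$ \cite{LR}. The list of sign vectors taken by $k$ such polynomials at these roots can be computed with $\tilde O(k\Delta^2)$ operations \cite{Per}.

A family of polynomials is \emph{separating} if it takes different sign vectors at different real roots of $p$. We call these vectors \emph{sign encodings}. The derivatives of $p$ form a separating family, which gives the Thom encodings \cite[Chapter 2]{BPR}. Random products give a much shorter one.

\begin{lemma}\label{short}
A separating family with $O(\log(\Delta/\varepsilon))$ members can be computed, with error probability at most $\varepsilon$, within complexity $\tilde O(\Delta^2\log(1/\varepsilon))$.
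\end{lemma}

\begin{proof}
Let $q_j=p/\gcd(p,p^{(j)})$. The two polynomials $p^{(j)}\pm q_j^2$ vanish at no real root of $p$, and their signs there determine the sign of $p^{(j)}$. So two different real roots are distinguished by one of these polynomials, for some $j$. They are therefore distinguished with probability $1/2$ by the product, modulo $p$, of a uniformly random subfamily. Take $\lceil\log_2(\Delta^2/\varepsilon)\rceil$ independent products.
\end{proof}

We always take $\log(1/\varepsilon)=O^*(1)$, with $\varepsilon$ small enough for all such errors together to have probability at most $1/8$. By a \emph{test} of a polynomial $q$ we mean the computation of its sign at every sign-encoded real root of $p$. This is done by adding $q\bmod p$ to the separating family. For $\Delta=d^{O(n)}$ it costs $O^*(\Delta^2)$.

\section{The deformation}\label{sec:def}

\subsection{Defining the deformation}

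If $l>n+1$, we replace $f_1,\dots,f_l$ by $n+1$ generic linear combinations. This preserves their common zeros, adds $O(nm)$ to $L$, and increases neither $D$ nor $\Upsilon_0$. So we assume $l\le n+1$.

Choose generic positive integers $a_1,\dots,a_n$, $b_{l+1},\dots,b_m$, and then $\beta$. We use the following notation.
\begin{itemize}
\item $\rho(x)=1+\frac12\sum_j(x_j-a_j)^2$ and $\phi=\sum_{i\le l}f_i^2$.
\item $E_\tau=\{x\in\R^n\mid f_i(x)+\tau b_i\ge0\text{ for all }i>l\}$, for $\tau>0$.
\item $\cS$ is the family of the $\Upsilon_0$ subsets of $\{l+1,\dots,m\}$ with at most $n$ elements.
\item For $S\in\cS$, we put $I=\{1,\dots,l\}\cup S$, $y=(y_i)_{i\in I}$ and
$$\Lambda=g+\mu\rho+\sum_{i\le l}\Big(y_if_i-\frac\tau2y_i^2\Big)+\sum_{i\in S}y_i(f_i+\tau b_i).$$
\end{itemize}
The critical points of $\Lambda$ with respect to $(x,y)$ are the solutions of
\begin{equation}\label{lag}
\nabla g+\mu(x-a)+\sum_{i\in I}y_i\nabla f_i=0,\quad f_i=\tau y_i\ \ (i\le l),\quad f_i=-\tau b_i\ \ (i\in S).
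\end{equation}
At such a point $\Lambda=g+\mu\rho+\phi/(2\tau)$. We add to \eqref{lag} one of three equations:
\begin{align}
\mu&=\tau\Big(\beta+\frac12\sum_{i\le l}y_i^2-\sum_{i\in S}b_iy_i\Big),\tag{C1}\\
\mu\rho&=\beta\tau,\tag{C2}\\
\Lambda&=\beta.\tag{C3}
\end{align}
Let $\Gamma_S^1,\Gamma_S^2,\Gamma_S^3$ be the finite sets of nonsingular solutions $(x,y,\mu)$ over $\C\pu\tau$ of the three resulting systems. Define
\begin{itemize}
\item $\cP_S\subset\C^n$ as the set of limits of the bounded values of $x$ on $\Gamma_S^1$;
\item $\cV_S\subset\C$ as the set of limits of the bounded values of $\Lambda$ on $\Gamma_S^2$;
\item $\cM_S\subset\C$ as the set of limits of the bounded values of $\mu$ on $\Gamma_S^3$.
\end{itemize}
We write $\cP,\cV,\cM$ for their unions over $S\in\cS$.

\subsection{Geometric properties}

\begin{lemma}\label{gen}
For generic $a,b,\beta$ the following hold.
\begin{enumerate}
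\item For all but finitely many $\tau\in\C$, every solution with $\mu\ne0$ of each of the three systems is nonsingular. For $(\tau,\mu)$ outside a plane curve, every solution $(x,y)$ of \eqref{lag} is nonsingular.
\item For all but finitely many $\tau$, if $S\subset\{l+1,\dots,m\}$ and $f_i(x)=-\tau b_i$ for all $i\in S$, then each of the families $(\nabla f_i(x))_{i\in S}$ and $(\nabla f_i(x)-\tau b_i(x-a))_{i\in S}$ is linearly independent. In particular $S\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b_S=(b_i)_{i\in S}$ and regard $a,b_S,\beta,\tau$ as variables. Where $\tau\mu\ne0$, the Jacobian matrix of each system with respect to $b_S,(y_i)_{i\le l},a,\beta$ is triangular and invertible. So the solutions form a smooth variety. The singular solutions are the critical points of its projection to $(a,b_S,\beta,\tau)$, and by Sard's theorem they lie over a hypersurface. The same argument applies to \eqref{lag} and the projection to $(a,b_S,\tau,\mu)$. This proves the first item.

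For the second, it suffices to consider $|S|\le n+1$. The first family is independent by Sard's theorem for the map $(f_i)_{i\in S}$. Thus a nontrivial relation in the second family, with coefficients $y_i$, has $\tau\sum b_iy_i\ne0$. We may scale it so that $\sum y_if_i(x)=1$, and then $a=x+\sum y_i\nabla f_i(x)$. So $(a,-\tau b_S)$ lies in the image of a hypersurface of $\C^{n+|S|}$ under a polynomial map to $\C^{n+|S|}$. For generic $(a,b)$ this happens for finitely many $\tau$ only.
\end{proof}

Equation (C1) arises from letting the relaxation decay at infinity faster than any power of $\rho$. This keeps the minimizers of the relaxed problem from escaping.

\begin{proposition}\label{comp}
Every connected component of $E^{\min}$ meets $\cP$.
\end{proposition}

\begin{proof}
Let $C$ be a component. Let $U$ be the set of points at least as close to $C$ as to $E^{\min}\setminus C$, with $U=\R^n$ if $C=E^{\min}$. It is a closed semialgebraic neighbourhood of $C$, and $U\cap E^{\min}=C$. For $\tau>0$ put
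$$\gamma(x,\tau)=g_{\inf}-g(x)-\frac{\phi(x)}{2\tau}+\beta\tau .$$
Both $\gamma$ and $E_\tau$ increase with $\tau$. We first note:

\smallskip
\noindent$(*)$ \emph{If $\tau_\nu\to0$, $x_\nu\in U\cap E_{\tau_\nu}$, $x_\nu\to x$ and $\gamma(x_\nu,\tau_\nu)\ge0$, then $x\in C$ and $\gamma(x_\nu,\tau_\nu)\to0$.}

\smallskip
\noindent Indeed, $\phi(x_\nu)=O(\tau_\nu)$, so $x\in E$. Also $0\le\limsup\gamma(x_\nu,\tau_\nu)\le g_{\inf}-g(x)\le0$.

For $R\ge\min_C\rho$, consider the semialgebraic function
$$G(R,\tau)=\max\{\gamma(x,\tau)\mid x\in U\cap E_\tau,\ \rho(x)\le R\}\ \ge\ \beta\tau .$$
It is nondecreasing in both arguments, and by $(*)$ it tends to $0$ with $\tau$. So $G(R,\tau)\sim c(R)\tau^{\alpha(R)}$ as $\tau\to0$, where $c(R)>0$ and $\alpha(R)>0$ is rational.

Some nonzero polynomial vanishes on the graph of $G$. Its Newton polygon shows that $\alpha(R)$ takes finitely many values for large $R$. Since $\alpha(R)$ is nonincreasing, it equals a constant $\alpha$ for $R\ge R_1$. The function $\sup_{0<\tau\le1}G(R,\tau)\tau^{-\alpha}$ is then finite and semialgebraic on $[R_1,\infty)$, so it has polynomial growth. Hence there are $\kappa$ and $R_2$ such that
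$$G(R,\tau)\le R^\kappa\tau^\alpha\qquad(R\ge R_2,\ 0<\tau\le1).$$

For small $t>0$, put $\tau_t(x)=t\exp(-\rho(x))$. We maximize $\gamma(x,\tau_t(x))$ on the closed set $\{x\in U\mid x\in E_{\tau_t(x)}\}$. By monotonicity in $\tau$, the supremum is at least $G(R_1,t\exp(-R_1))\ge c_1t^\alpha$, with $c_1>0$ independent of $t$. At a point of the set with $\rho\ge R_2$, the value is at most $t^\alpha\rho^\kappa\exp(-\alpha\rho)$. So the maximum is attained at a point $x_t$ in a ball that does not depend on $t$.

Along a sequence $t\to0$ we may assume that $x_t$ converges. By $(*)$ its limit lies in $C$, so eventually $x_t$ is interior to $U$. We may also assume that the set $S$ of active constraints $f_i+b_i\tau_t\ge0$ is constant. Write $\tau=\tau_t(x_t)$. As $\nabla\tau_t=-\tau_t\cdot(x-a)$, Lemma \ref{gen} shows that $S\in\cS$ and that the active constraints have independent gradients.

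The Karush--Kuhn--Tucker conditions now give multipliers $y_i\le0$, for $i\in S$. With $y_i=f_i(x_t)/\tau$ for $i\le l$, these conditions are exactly \eqref{lag} and (C1). In particular $\mu\ge\beta\tau>0$, so these solutions are nonsingular. Over a small punctured disc, the nonsingular solutions are the values of the convergent series in $\Gamma_S^1$. Infinitely many of our solutions lie on one branch, and therefore $\lim x_t\in\cP_S$.
\end{proof}

We turn to the infimum. Let $Z_S$ be the set of solutions $(x,y)$ of \eqref{lag} over $\C\pu\mu\pu\tau$ with $\rho(x)\ne0$. By Lemma \ref{gen} it is finite, and its points are algebraic over $\C(\tau,\mu)$. Let $H_S\in\C[\tau,\mu,V]$ be the product of the distinct irreducible polynomials of the values $\Lambda(z)$, $z\in Z_S$. Its roots in $V$ are exactly these values. By B\'ezout's inequality,
$$\deg H_S\le\Theta:=(d+1)^{3n+2}.$$
Remove from $H_S(0,\mu,V)$ the largest power of $\mu$ that divides it, and call the result
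$$h_S(\mu,V)=\sum_{j\ge0}h_{S,j}(V)\mu^j,\qquad h_{S,0}\ne0.$$
These polynomials do not depend on $\beta$. We require $\beta$ to be at distance at least $1/2$ from all roots of all nonzero $h_{S,j}$. Each root excludes at most one integer.

The roots of $h_{S,0}$ are iterated limits of $\Lambda$, first in $\tau$ and then in $\mu$. The next lemma shows that a single limit detects all of them.

\begin{lemma}\label{key}
For generic $\beta$, the roots of $h_{S,0}$ belong to $\cV_S$, and the roots of $h_S(\mu,\beta)$ belong to $\cM_S$.
\end{lemma}

\begin{proof}
Let $z\in Z_S$, $v=\Lambda(z)$ and $F=\C(\tau,\mu,z)$. The derivation $\partial=\mu\,\partial/\partial\mu$, which kills $\tau$, extends uniquely to $F$. Since $z$ is a critical point of $\Lambda$,
$$\theta:=\partial v=\mu\rho\ne0 .$$
Hence $v$ is transcendental over $\C(\tau)$, and $F$ is a finite extension of $\C(\tau,v)$. The derivation $\theta^{-1}\partial$ is the extension of $\partial/\partial v$ to $F$, so
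$$\frac1\theta=\frac1\mu\,\frac{\partial\mu}{\partial v}.$$
Under any embedding of $F$ in $\overline{\C(v)}\pu\tau$ over $\C(\tau,v)$, the derivation $\partial/\partial v$ acts coefficientwise. It does not lower the order in $\tau$. Thus every conjugate of $1/\theta$ over $\C(\tau,v)$ is bounded.

Let $P=\sum_jP_j(\tau,V)T^j$ be the irreducible polynomial with $P(\tau,v,\theta)=0$. Up to sign, the quotients $P_j/P_0$ are the elementary symmetric functions of these conjugates. If $\tau$ divided $P_0$, it would therefore divide $P$. We conclude that
\begin{equation}\label{nonzero}
P(0,V,0)\ne0 .
\end{equation}

Let $\Sigma$ be the irreducible surface in $\{\tau\mu\rho\ne0\}$ with generic point $(z,\mu,\tau)$. The maps $(\tau,\Lambda,\mu\rho/\tau)$ and $(\tau,\mu,\Lambda)$ send $\Sigma$ dominantly to the surface $\{P(\tau,V,\tau T)=0,\ \tau\ne0\}$ and to a component of $\{H_S=0\}$, respectively. In both cases the complement of the image has dimension at most $1$. Over $\C\pu\tau$, with first coordinate $\tau$, only finitely many points are thus missed. (Their number is bounded by the number of places at infinity of the generic fibre of $\tau$ on $\Sigma$, which is $d^{O(n)}$.) We require, for every $z$, that $\beta$ is not the last coordinate of a missed point.

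Let $c$ be a root of $h_{S,0}$. By (L), it is the limit of a bounded root $\bar v\in\C\pu\mu$ of $h_S$. By (L) again, $\bar v$ is the limit in $\tau$ of $v=\Lambda(z)$ for some $z\in Z_S$. The limit in $\tau$ of $\theta=\partial v$ is $\mu\bar v'(\mu)$, and the limit in $\mu$ of this series is $0$. Hence $P(0,c,0)=0$. By \eqref{nonzero} and (L), the polynomial $P(\tau,V,\beta\tau)$ has a root in $\C\pu\tau$ with limit $c$. By the choice of $\beta$, this root is the value of $\Lambda$ at a solution of \eqref{lag} and (C2). That solution has $\mu\ne0$, so it belongs to $\Gamma_S^2$. Thus $c\in\cV_S$.

Similarly $H_S(0,\mu,\beta)\ne0$, and each root of $h_S(\mu,\beta)$ is the limit of a root of $H_S(\tau,\mu,\beta)$. The latter root is the coordinate $\mu$ of a point of $\Gamma_S^3$.
\end{proof}

The second part of the next proposition will let us single out $g_{\inf}$ in $\cV$.

\begin{proposition}\label{inf}
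Assume that $g_{\inf}$ is finite. Then $g_{\inf}\in\cV$.

Moreover, let $B\ge\beta$, $A\ge1$ and $0<\delta\le1$. Suppose that the elements of $\cV$ have modulus at most $B-1$ and mutual distances at least $2\delta$, and that the nonzero elements of $\cM$ have modulus at least $1/A$. Then
$$g_{\inf}\le\min_E(g+\mu_0\rho)<g_{\inf}+\delta,\qquad\text{where}\quad\mu_0=\frac1{3\Theta A}\Big(\frac{\delta}{10B^2}\Big)^{\Theta}.$$
\end{proposition}

\begin{proof}
For $\mu>0$, the minimum $g_\mu$ of $g+\mu\rho$ on $E$ is attained, on a compact set. The function $\mu\mapsto g_\mu$ is concave, hence continuous, and it decreases to $g_{\inf}$ as $\mu\to0$. We claim that
\begin{equation}\label{root}
\prod_{S\in\cS}h_S(\mu,g_\mu)=0\qquad(\mu>0).
\end{equation}

Fix $\mu$, and a closed ball containing in its interior all minimizers of $g+\mu\rho$ on $E$. Let $x_\tau$ minimize $g+\mu\rho+\phi/(2\tau)$ on the intersection of this ball with $E_\tau$. This minimum is at most $g_\mu$, so $\phi(x_\tau)=O(\tau)$. It follows that, as $\tau\to0$, the accumulation points of $x_\tau$ minimize $g+\mu\rho$ on $E$, and that the minimum tends to $g_\mu$.

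For small $\tau$, the point $x_\tau$ is thus interior to the ball. By Lemma \ref{gen} it extends to a solution of \eqref{lag} for some $S\in\cS$, at which $\Lambda$ equals the minimum. For $(\tau,\mu)$ outside a plane curve, $H_S(\tau,\mu,\Lambda)$ vanishes at all solutions with $\rho\ne0$. Letting $\tau\to0$ proves \eqref{root} for all but finitely many $\mu$, and continuity gives the rest. Letting $\mu\to0$ in \eqref{root} and using Lemma \ref{key}, we get $g_{\inf}\in\cV$.

Now put $c=g_{\inf}+\delta$ and fix $S$. We have $|c|\le B$, and $c$ is at distance at least $\delta$ from the roots of $h_{S,0}$, which have modulus at most $B$. Factoring the polynomials involved gives
\begin{align*}
|h_{S,j}(c)|&\le(1+2|c-\beta|)^\Theta|h_{S,j}(\beta)|\le(5B)^\Theta|h_{S,j}(\beta)|,\\
|h_{S,j}(\beta)|&\le(\Theta A)^j|h_{S,0}(\beta)|,\\
|h_{S,0}(\beta)|&\le(2B/\delta)^\Theta|h_{S,0}(c)|.
\end{align*}
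The first line uses the distance from $\beta$ to the roots of $h_{S,j}$. The second uses that the roots of $h_S(\mu,\beta)$ are nonzero elements of $\cM$. Hence, for $0<\mu\le\mu_0$ and $j\ge1$,
$$|h_{S,j}(c)|\,\mu^j\le3^{-j}|h_{S,0}(c)|,$$
and so $h_S(\mu,c)\ne0$. By \eqref{root}, $g_\mu\ne c$ on $(0,\mu_0]$. By continuity, $g_{\mu_0}<c$.
\end{proof}

\section{A geometric resolution}\label{sec:res}

We compute the sets $\cP_S,\cV_S,\cM_S$ by one procedure. Let $z=(x,w)$, where $w$ is a group of $k=O(n)$ variables. Let $\Sigma_x,\Sigma_w$ be the unit simplices in the exponent spaces of $x$ and $w$, and put
$$\sP=(d-1)\Sigma_x+\Sigma_w,\qquad\sQ=\operatorname{conv}(d\Sigma_x\cup\Sigma_w).$$
A system $F_1,\dots,F_{n+k}\in\K[\tau,z]$ is \emph{admissible} if it has degree at most $1$ in $\tau$ and, as polynomials in $z$,
\begin{itemize}
\item $F_1,\dots,F_n$ are supported in $\sP$;
\item $F_{n+i}$ is supported in $e_i\sQ$, for positive integers $e_i$ with $e=\prod e_i=O(1)$.
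\end{itemize}
We set
$$\Delta=e\sum_{0\le s\le\min\{n,k\}}\binom nsd^s(d-1)^{n-s}.$$
Our three systems are admissible, with $w=(y,\mu)$ and $e=2$. For them $k\le m+1$. Each term in the sum is at most $2n$ times the previous one, so $\Delta=O^*(D)$.

\begin{lemma}\label{count}
For each value of $\tau$, an admissible system has at most $\Delta$ isolated solutions. If we add an equation of degree at most $1$ in $\tau$ and supported in $4\sQ$, there are $O(n\Delta)$ isolated solutions $(\tau,z)$.
\end{lemma}

\begin{proof}
For polytopes containing the origin, the mixed volume bounds the number of isolated solutions in affine space \cite{LW}. Consider the mixed volume of $n-s$ copies of $\Sigma_x$, $s$ copies of $\Sigma_w$ and $k$ copies of $\sQ$. It vanishes if $s>k$. Otherwise it is at most $d^s$, since in a generic system with these supports, linear elimination leaves $s$ equations of degree $d$ in $s$ variables. Multilinearity gives the first bound.

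For the second, the polytopes have the form $[0,1]\times P_i$. Their mixed volume is the sum over $i$ of the mixed volumes of the families $(P_j)_{j\ne i}$. Since $\sQ\subset2\sP$, each term is at most $8\Delta$.
\end{proof}

Let $\Gamma$ be the set of nonsingular solutions over $\C\pu\tau$ of an admissible system $F$. Let $\psi=(\psi_1,\dots,\psi_r)$, with $r=O(n)$, be polynomials of degree at most $1$ in $\tau$ and supported in $3\sQ$. Assume that $F$ and $\psi$ have an slp of length $L'\ge1$. We write $\lim\psi(\Gamma)$ for the set of limits of the bounded values of $\psi$ on $\Gamma$.

\begin{lemma}\label{lift}
Given $\tau_0\in\K\setminus\{0\}$ and a geometric resolution of $|\Gamma|$ nonsingular solutions of $F(\tau_0,z)=0$, we can compute a geometric resolution of $\lim\psi(\Gamma)$ within complexity $O^*(L'\Delta^2)$.
\end{lemma}

\begin{proof}
Let $\ell(z)$ be a generic affine form and put $\psi_0=\tau/\ell$. On $\Gamma$ the order of $\ell$ is at most $0$, so $\psi_0$ has limit $0$. Also $\psi_0$ separates the points of $\Gamma$, and the given solutions. With new variables $u,\alpha_0,\dots,\alpha_r$, put
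$$\chi=\prod_{z\in\Gamma}\Big(u-\sum_{j=0}^r\alpha_j\psi_j(z)\Big)=\frac{\hat\chi(\tau,u,\alpha)}{q(\tau)},$$
where the polynomial $\hat\chi$ has no nonconstant factor in $\K[\tau]$.

The polynomial $\hat\chi$ is squarefree. So, for generic $(u,\alpha)$, it has $\deg_\tau\hat\chi$ distinct roots in $\tau$, which avoid any prescribed finite set. Each of them gives an isolated solution of
\begin{equation}\label{aug}
F=0,\qquad \ell(z)\Big(u-\sum_{j\ge1}\alpha_j\psi_j\Big)=\alpha_0\tau .
\end{equation}
By Lemma \ref{count}, $\deg q\le\deg_\tau\hat\chi=O(n\Delta)$.

Give $\alpha$ a generic value. Regard $u$ as an unknown in \eqref{aug}, and take it as the primitive element at $\tau_0$. The global Newton iteration \cite[Algorithm 1]{GLS} lifts a resolution of nonsingular solutions to precision $\kappa$ in $\tau-\tau_0$ within complexity $O^*(L'\Delta\kappa)$. The given solutions lift to all points of $\Gamma$. Taking $\kappa=O(n\Delta)$ and applying rational reconstruction, we obtain $\chi$ and the polynomials
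$$-\partial\chi/\partial\alpha_j=\psi_j\,\partial\chi/\partial u\bmod\chi$$
in $\K(\tau)[u]$, within the stated cost.

Multiply all of them by the power of $\tau$ that gives $\chi$ order $0$, and set $\tau=0$. As $\alpha$ is generic, this power is the same as for indeterminate $\alpha$. By Gauss's lemma we get the values at $\alpha$ of
$$\bar\chi=c(\alpha)\prod_{\zeta\in\lim\psi(\Gamma)}\Big(u-\sum_{j\ge1}\alpha_j\zeta_j\Big)^{m_\zeta}$$
and of $-\partial\bar\chi/\partial\alpha_j$. Here $m_\zeta\ge1$, and the nonzero polynomial $c$ collects the initial forms of the unbounded factors. Let $p$ be the squarefree part of $\bar\chi$. After cancelling $\gcd(\bar\chi,\partial\bar\chi/\partial u)$, the quotient $-(\partial\bar\chi/\partial\alpha_j)/(\partial\bar\chi/\partial u)$ takes the value $\zeta_j$ at the root corresponding to $\zeta$. Reducing these quotients modulo $p$ gives the resolution.
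\end{proof}

\begin{proposition}\label{solve}
A geometric resolution of $\lim\psi(\Gamma)$ can be computed from $F$ and $\psi$ within complexity $O^*(L'\Delta^2)$.
\end{proposition}

\begin{proof}
As in \cite{JP}, we use a start system that splits into systems in separated variables. Put $X_j=x_j^d$. For $j\le n$ let
$$\tilde F_j=(1+x_j+\dots+x_j^{d-1})\,\ell_j(w),$$
where the $\ell_j$ are generic affine forms. Let $\tilde F_{n+i}$ be a product of $e_i$ generic affine forms in $(X,w)$. This system has an slp of length $O^*(1)$.

Choose $J\subset\{1,\dots,n\}$ with $s=|J|\le k$, and one factor of each $\tilde F_{n+i}$. The conditions $X_j=1$ for $j\notin J$ and $\ell_j(w)=0$ for $j\in J$ define an affine space of dimension $k$. The chosen factors cut out a generic point $(X,w)$ of it. At this point $X_j\ne0,1$ for $j\in J$, and the affine forms not chosen do not vanish. Take for $x_j$ any $d$-th root of $X_j$, different from $1$ if $j\notin J$. This gives $d^s(d-1)^{n-s}$ solutions. They are nonsingular, since $x\mapsto X$ is locally invertible and each equation is locally a unit times one of $n+k$ independent affine forms.

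Different choices give disjoint blocks of solutions, with $\Delta$ points in all. Each block is a product of sets of roots of univariate polynomials. The exponential generating series of the power sums of a linear form on it is a product of univariate series, which yields a resolution of the block. Merging the blocks by Chinese remaindering gives a resolution of the $\Delta$ points within complexity $O^*(\Delta^2)$.

Take a generic $\tau_0$, so that $F(\tau_0,z)=0$ has exactly $|\Gamma|$ nonsingular solutions. The system $\tau\tilde F+(1-\tau)F(\tau_0,z)$ is admissible. By Lemma \ref{count}, we may apply Lemma \ref{lift} to it at $\tau=1$, with $\psi=z$. By the implicit function theorem, the limits include all nonsingular solutions of $F(\tau_0,z)=0$. We discard the other limits by a gcd with the Jacobian determinant. Finally, we apply Lemma \ref{lift} to $F$.
\end{proof}

\section{The algorithm}\label{sec:alg}

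It remains to select, among the computed real algebraic numbers, the ones we want. Comparing them through their Thom encodings is the source of the cubic term in \cite{JP}. Our first subroutine uses only polylogarithmically many tests.

Let $h\in\K[u]$ be squarefree of degree $\Delta\ge2$, and put $M=100\Delta^2$. A \emph{distance} is a number $|z-z'|$, where $z\ne z'$ are complex roots of $h$. We call $r>0$ a \emph{gap} if no distance lies in $[r/M,rM]$. In that case $|z-z'|<r$ is an equivalence relation on the roots. We write $Z_r(z)$ for the class of $z$.

\begin{lemma}\label{cluster}
Let $r$ be a gap, $\xi$ a real root of $h$, $s=|Z_r(\xi)|$ and $c_j=h^{(j)}(\xi)/j!$.
\begin{enumerate}
\item[(a)] For $j\ne s$ we have $|c_j|r^j\le2(100\Delta)^{-|j-s|}|c_s|r^s$.
\item[(b)] On $[\xi-r,\xi+r]$ the derivative $h^{(s)}$ has no zero, and $\omega=h^{(s-1)}/h^{(s)}$ satisfies $|\omega|\le2r$ and $1/2\le\omega'\le3/2$.
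\item[(c)] The values of $h,h',\dots,h^{(s)}$ have one strict sign at $\xi+r$, and alternate strictly at $\xi-r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $\xi=0$ and $r=1$. After scaling,
$$h=\prod_{z\in Z_r(\xi)}(u-z)\prod_{z\notin Z_r(\xi)}(1-u/z).$$
So $h-u^s$ is majorized coefficientwise by $(u+1/M)^s(1+u/M)^\Delta-u^s$. With $\eta=\Delta/M$, this gives $|c_j|\le\eta^{|j-s|}/(1-\eta^2)$ for $j\ne s$, and $|c_s-1|\le\eta^2/(1-\eta^2)$. Item (a) follows.

For $k\le s$ we have $\binom jk\le\Delta^{|j-s|}\binom sk$. Thus, in the expansion of $h^{(k)}(\pm1)$, the term with index $j\ne s$ is at most $2\cdot100^{-|j-s|}$ times the term with index $s$ in modulus. This proves (c).

Now scale so that $s!\,c_s=1$. The coefficient of $u^i$ in $h^{(s)}$ is then at most $2\cdot100^{-i}$ in modulus, for $i\ge1$. On $[-1,1]$ we get $|h^{(s)}-1|\le0.03$, $|h^{(s+1)}|\le0.03$ and $|h^{(s-1)}|\le1.1$. Since $\omega'=1-h^{(s-1)}h^{(s+1)}/(h^{(s)})^2$, item (b) follows.
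\end{proof}

\medskip
\noindent\textbf{Algorithm} \texttt{ComparingRoots}

\smallskip
\noindent INPUT: The polynomial $h$, sign encodings of its real roots, and one of these roots, $\xi_0$.

\noindent OUTPUT: The sign of $\xi-\xi_0$ for every real root $\xi$.

\begin{enumerate}
\item Compute gaps $r_1^-<r_1^+\le r_2^-<\dots<r_q^+$ such that $r_i^+/r_i^-\le M^{9\Delta}$ and the intervals $(r_i^-,r_i^+)$ contain all distances. Write $Z_0=\{\xi_0\}$, $Z_i=Z_{r_i^+}(\xi_0)$ and $s_i=|Z_i|$. Set $i=q$.
\item While $s_i>1$:
\begin{enumerate}
\item Find the least $j$ with $s_j\ge0.9\,s_i$.
\item Identify the real roots in $Z_i\setminus Z_j$ and compare them with $\xi_0$.
\item Do the same for $Z_j\setminus Z_{j-1}$, and set $i=j-1$.
\end{enumerate}
\end{enumerate}

\begin{proposition}\label{compare}
Algorithm \emph{\texttt{ComparingRoots}} can be carried out, with error probability at most $\varepsilon$, within complexity $\Delta^2(\log(\Delta/\varepsilon))^{O(1)}$.
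\end{proposition}

\begin{proof}
The loop runs $O(\log\Delta)$ times. At the start of each round we know which real roots lie in $Z_i$.

\smallskip
\noindent\textsc{Step 1.} The polynomial $\sum p_ju^j$ whose roots are the differences $z-z'$, $z\ne z'$, can be computed with $\tilde O(\Delta^2)$ operations \cite{BFSS}. The upper convex hull of the points $(j,\log|p_j|)$ costs the same, since each orientation test compares products of powers. Its edges give numbers $\varrho=|p_j/p_{j+e}|^{1/e}$, with $e\le\Delta^2$. By Ostrowski's theorem \cite{Ost}, these numbers, counted with multiplicity $e$ and sorted, match the sorted moduli of the roots within a factor of twice the degree, hence within a factor $M$.

Let the $(r_i^-,r_i^+)$ be the connected components of the union of the intervals $(\varrho M^{-3},\varrho M^3)$. Their endpoints are gaps. Each endpoint $r$ is represented by a power $r^e\in\K$, with $e\le\Delta^2$. Every distance lies between $\lambda$ and $\Delta\lambda$, for the length $\lambda$ of one of the $\Delta-1$ edges of a minimum spanning tree of the roots. So the union is covered by $\Delta-1$ intervals $[\lambda M^{-4},\lambda M^5]$, and $r_i^+/r_i^-\le M^{9\Delta}$. Note that $Z_{r_i^-}(\xi_0)=Z_{i-1}$.

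\smallskip
\noindent\textsc{Step 2}(a). For one of these gaps $r$ and an integer $\sigma$, the polynomial
$$\sum_{k\le\sigma}\big(h^{(k)}r^k/k!\big)^{2e}-\sum_{k>\sigma}\big(h^{(k)}r^k/k!\big)^{2e}\ \bmod h$$
can be computed with $\tilde O(\Delta^2)$ operations. By Lemma \ref{cluster}(a), it is positive at a real root $\xi$ exactly when $|Z_r(\xi)|\le\sigma$. Binary search therefore finds any $s_i$, and also $j$, with $O(\log\Delta)$ tests.

\smallskip
\noindent\textsc{Step 2}(b). Put $s=s_i$. A real root $\xi\in Z_i$ lies in $Z_j$ if and only if $|Z_{r_j^+}(\xi)|>s/2$. One test decides this for all $\xi$.

Let $\xi\in Z_i\setminus Z_j$, say with $\xi>\xi_0$. By Lemma \ref{cluster}(b), $h^{(s)}$ has no zero between $\xi_0$ and $\xi$. By the Budan--Fourier theorem, the number of sign changes in $h,h',\dots,h^{(s)}$ is nonincreasing there. By Lemma \ref{cluster}(c), it is at most $s-s_j\le s/10$ at $\xi_0+r_j^+$. The same bound thus holds immediately to the left of $\xi$.

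If $k<s$ and $h^{(k)}(\xi)h^{(k+1)}(\xi)\le0$, then immediately to the left of $\xi$ this sequence changes sign at $(k,k+1)$ or at $(k+1,k+2)$. So there are at most $s/5$ such indices $k$. The case $\xi<\xi_0$ is symmetric. For a uniformly random $k<s$, the sign of $h^{(k)}h^{(k+1)}$ at $\xi$ therefore equals the sign of $\xi-\xi_0$ with probability at least $4/5$. A majority vote over $O(\log(\Delta/\varepsilon))$ tests settles all these roots at once.

\smallskip
\noindent\textsc{Step 2}(c). Put $r=r_j^-$, $s=s_j$ and $\omega=h^{(s-1)}/h^{(s)}$. For an integer $\theta\ge0$, the polynomial
$$W_\theta=(h^{(s-1)})^{2e}-(\theta r)^{2e}(h^{(s)})^{2e}\ \bmod h$$
compares $|\omega|$ with $\theta r$. The number $N(\theta)$ of real roots of $h$ with $W_\theta\le0$ is nondecreasing in $\theta$. Tarski queries compute it with $\tilde O(\Delta)$ operations.

Let $\theta_0$ be the least integer with $|\omega(\xi_0)|\le\theta_0r$. By Lemma \ref{cluster}(b), $\theta_0\le2M^{9\Delta}$. For a given $\nu\le\Delta$, bisection finds the least $\theta\in[0,2M^{9\Delta}]$ with $N(\theta)\ge\nu$, if there is one, with $O(\Delta\log\Delta)$ evaluations of $N$. The number $\theta_0$ occurs in this way, for $\nu=N(\theta_0)$. So a binary search on $\nu$, with one test at each step, finds $\theta_0$ within the stated cost.

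Give $\theta_0$ the sign of $\omega(\xi_0)$, so that $|\omega(\xi_0)-\theta_0r|<r$. Let $\xi\in Z_j$ be real, and use the bounds on $\omega'$.
\begin{itemize}
\item If $\xi\in Z_{j-1}$, then $|\xi-\xi_0|<r/M$, so $|\omega(\xi)-\theta_0r|<2r$.
\item Otherwise $|\xi-\xi_0|>Mr$. Then $\omega(\xi)-\theta_0r$ has the sign of $\xi-\xi_0$ and modulus greater than $2r$.
\end{itemize}
It thus suffices to compare $\omega$ with $(\theta_0\pm2)r$, which takes $O(1)$ tests.
\end{proof}

We use this proposition in two ways. With random pivots, $O(\log(\Delta/\varepsilon))$ calls find the least or the greatest element of any given set of sign-encoded roots. Also, to compare sign-encoded roots of two polynomials, we take their least common multiple, identify the two numbers among its roots by tests, and make one call.

\medskip
\noindent\textbf{Algorithm} \texttt{BestCandidates}

\smallskip
\noindent INPUT: The polynomials defining $E$, and $g$.

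\noindent OUTPUT: The statement that $\cP\cap E$ is empty, or the least value of $g$ on $\cP\cap E$ together with the points at which it is taken.

\begin{enumerate}
\item Choose new generic parameters $a,b,\beta$.
\item For each $S\in\cS$:
\begin{enumerate}
\item Compute a resolution $(p,v_1,\dots,v_n)$ of $\cP_S$ and sign encodings of the real roots of $p$.
\item Test the polynomials $f_i(v_1,\dots,v_n)$ to find $\cP_S\cap E$.
\item Find the least value of $g$ on $\cP_S\cap E$, if this set is not empty. Compare it with the best value so far, and update the list of points.
\end{enumerate}
\end{enumerate}

\begin{proposition}\label{best}
Algorithm \emph{\texttt{BestCandidates}} has complexity $O^*((L+m)D^2\Upsilon_0)$. If $E^{\min}\ne\emptyset$, it returns $g_{\inf}$ and a finite subset of $E^{\min}$ meeting all its connected components. With $g=0$, it decides whether $E$ is empty.
\end{proposition}

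\begin{proof}
The last two statements follow from Proposition \ref{comp}. Step 2(a) costs $O^*((L+m)D^2)$, by Proposition \ref{solve} and Lemma \ref{short}. Step 2(b) consists of one evaluation of the slp modulo $p$ and of $m$ tests.

For Step 2(c), let $G=g(v_1,\dots,v_n)\bmod p$, and let $h$ be the squarefree part of the characteristic polynomial of $G$. Compute a separating family for $h$, compose its members with $G$, and test the results at the roots of $p$. This gives the sign encoding of the value of $g$ at each real point of $\cP_S$. Proposition \ref{compare} then completes the step within complexity $O^*(D^2)$.
\end{proof}

\medskip
\noindent\textbf{Algorithm} \texttt{FindingInfimum}

\smallskip
\noindent INPUT: The polynomials $f_1,\dots,f_m,g$ and the integers $l,d$.

\noindent OUTPUT: As in Theorem \ref{main}.

\begin{enumerate}
\item Run \texttt{BestCandidates} on $(E,0)$. If no point is found, report that $E$ is empty and stop.
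\item Choose generic $a,b,\beta$. For every $S\in\cS$, compute squarefree polynomials with root sets $\cV_S$ and $\cM_S$. Compute $A,B,\delta,\mu_0\in\K$ as in Proposition \ref{inf}.
\item Run \texttt{BestCandidates} on $(E\cap\{g\le-B\},0)$. If a point is found, report that $g_{\inf}=-\infty$ and stop.
\item Let $c_1$ be the value returned by \texttt{BestCandidates} on $(E,g+\mu_0\rho)$. Output as $g_{\inf}$ the greatest real element of $\cV$ not exceeding $c_1$.
\item Run \texttt{BestCandidates} on $(E,g)$. If it returns the value $g_{\inf}$, output its points. Otherwise report that the infimum is not attained.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
Steps 1 and 5 are correct by Proposition \ref{best}. If $g_{\inf}$ is finite, then $|g_{\inf}|\le B-1$ by Proposition \ref{inf}, so Step 3 is correct. In Step 4, the polynomial $g+\mu_0\rho$ has degree at most $d$ and attains its minimum on $E$. Hence $g_{\inf}\le c_1<g_{\inf}+\delta$. Since $g_{\inf}\in\cV$ and the elements of $\cV$ are at least $2\delta$ apart, Step 4 is correct.

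The polynomials in Step 2 are given by Proposition \ref{solve}, with $\psi=\Lambda$ and $\psi=\mu$. Cauchy's root bound provides $A$ and $B$. Let $Q$ be the monic squarefree polynomial with root set $\cV$, and let $q$ be its degree. Both $Q$ and its discriminant can be computed with $O^*(D\Upsilon_0)$ further operations. By the product formula for the discriminant, we may take
$$\delta=\tfrac12\min\{1,\ |\operatorname{disc}Q|\,(2B)^{-q^2}\},$$
with $\delta=1/2$ if $q\le1$. The powers in $\delta$ and $\mu_0$ are computed by repeated squaring with $O^*(1)$ operations.

The extra inequality in Step 3 multiplies $\Upsilon_0$ by at most $2$ and $D$ by at most $2n$. The selection in Step 4 is made one set $\cV_S$ at a time, at cost $O^*(D^2)$ for each, by Proposition \ref{compare}. Adding the four calls to \texttt{BestCandidates} gives the stated complexity. The error probability was bounded in Section \ref{sec:not}.
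\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Rewrite the formula without negations, using atoms $\pm f_i\ge0$ and $\pm f_i>0$. Introduce variables $t,t'$. Replace each atom $\pm f_i>0$ by $\pm f_i-t\ge0$, and add the conditions $t\ge0$ and $tt'=1$. The resulting set $E'\subset\R^{n+2}$ projects onto $E$, and its minimizers project onto $E^{\min}$. Every component of $E^{\min}$ contains the projection of a component of the set of minimizers on $E'$. So it suffices to solve the problem for $E'$.

The set $E'$ is a finite union of basic closed sets. They share the single equation $tt'=1$ and take their inequalities from one list of $4m+1$ polynomials. We apply Section \ref{sec:def}, in dimension $n+2$, to this whole list. The inequalities involve only $n+1$ variables, so by Lemma \ref{gen} only sets $S$ with $|S|\le n+1$ are needed.

Each component of the set of minimizers on $E'$ contains a component of the set of minimizers on one of the basic sets. Hence Proposition \ref{comp} holds for $E'$. Likewise, the minimum of $g+\mu\rho$ on $E'$ is its minimum on one of the basic sets. Hence \eqref{root} and Proposition \ref{inf} hold for $E'$. The union is never written out: after $O(m)$ tests, membership of a candidate in $E'$ is decided by evaluating the formula.

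In Section \ref{sec:res}, put $t$ and $t'$ in the group $w$. The $n$ gradient equations for $x$ are supported in $\sP$, and the equations for the active inequalities are supported in $\sQ$. The remaining four equations, and $\Lambda$, are supported in $3\sQ$. So the systems are admissible, with $\Delta\le81(2d-1)^n$. The proof of Theorem \ref{main} now gives the stated bound.
\end{proof}

\end{document}
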